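\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\gain}{\mathsf{gain}}
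\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\comp}[1]{\overline{#1}}
\renewcommand{\emptyset}{\varnothing}

\title{Toughness and Scattering Number on Chordal Graphs\\ and Graphs of Bounded Mim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{toughness} and the \emph{scattering number} of a graph compare the size of a cutset with the number of components it leaves, the first by a ratio and the second by a difference.
We give a meta-algorithm that computes both, also with vertex weights, in time $n^{O(k+1)}$ from a branch-decomposition of mim-width $k$ whose leaves may hold arbitrary chordal induced subgraphs.
In particular, the toughness of a chordal graph can be computed in polynomial time.
This settles a problem recorded as open in the surveys of Bauer, Broersma and Schmeichel (2006) and of Broersma (2015).
Polynomial algorithms were previously known for subclasses such as \textsc{Interval} and \textsc{Split} graphs.

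The same algorithm is \textsf{XP} in the mim-width of an ordinary branch-decomposition.
It runs in time $2^{O(r^2)}\cdot n^{O(1)}$ when $r$ is the rank-width, or the number of vertices whose deletion leaves a chordal graph.
In contrast, computing the toughness is \textsf{NP}-hard on weakly chordal graphs of sim-width~1.
\end{abstract}

\section{Introduction}

Let $G$ be a non-complete graph. A set $S$ of vertices is a \emph{cutset} if the number $c(G-S)$ of connected components of $G-S$ is at least two.
The \emph{toughness} of $G$, due to Chv\'atal~\cite{Chvatal73}, and its \emph{scattering number}, due to Jung~\cite{Jung78}, are
\[
\tau(G)=\min_{S}\frac{|S|}{c(G-S)}
\qquad\text{and}\qquad
\mathsf{sc}(G)=\max_{S}\big(c(G-S)-|S|\big),
\]
where $S$ ranges over the cutsets.
Both measure how easily a network falls apart, and both are closely tied to Hamiltonicity.
Bauer, Hakimi and Schmeichel~\cite{BHS90} proved that computing the toughness is \textsf{NP}-hard, and it stays so on bipartite graphs~\cite{KLM96}.
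Polynomial algorithms are known for claw-free graphs~\cite{MS84}, for interval, circular-arc and permutation graphs~\cite{KKM97}, for split graphs~\cite{Woeginger98}, for $2K_2$-free graphs~\cite{BPP14}, and for graphs of bounded tree-width~\cite{KK24}.

Chordal graphs are missing from this list, although they are among the classes where toughness has been studied most.
A chordal graph is Hamiltonian if its toughness is at least $18$~\cite{CJKL98}; this bound was lowered to $10$ in~\cite{KK17}, and to $2$ in a recent preprint~\cite{TwoTough26}.
Yet no efficient way of testing these hypotheses was known.
The complexity of toughness on chordal graphs has been open since the interval and split cases were solved in the 1990s; see the surveys~\cite{BBS06,Broersma15}.

The methods for these two subclasses do not extend directly.
On interval graphs one can tabulate, for each $s$, the largest number of components left by deleting $s$ vertices~\cite{KKM97}. Computing this table is \textsf{NP}-hard already on split graphs~\cite{BGZ14}.
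Woeginger's algorithm for split graphs~\cite{Woeginger98} minimizes a submodular function, and it relies on the fact that all components of $G-S$ but one are single vertices.
In a chordal graph, there may be many large components, and each of them has to be chosen as well.

In this paper, we approach the problem through width parameters.
The \emph{mim-width}~\cite{Vatshelle12} of a branch-decomposition is the largest size of an induced matching in the bipartite graph of one of its cuts.
It is bounded on graphs of bounded tree-width or rank-width and on interval, circular-arc and permutation graphs~\cite{BV13,Vatshelle12}, but not on split graphs~\cite{Mengel18}.
To cover all of these classes at once, we use \emph{chordal layouts}. These are branch-decompositions in which a leaf holds a set of vertices inducing a chordal graph, rather than a single vertex.
The analogous relaxation of tree-width was introduced by Eiben et al.~\cite{EGHK21}.
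A chordal graph has a chordal layout with one leaf, whose mim-width is $0$.

Let us recall what is known for width parameters.
Optimizing a linear combination of $|S|$ and $c(G-S)$ is an MSO$_1$ optimization problem. Hence toughness is \textsf{FPT} parameterized by rank-width~\cite{CMR00,OS06}, with a very large dependence on the parameter.
For mim-width, we know of no earlier algorithm.
The meta-theorem of Bergougnoux, Dreier and Jaffke~\cite{BDJ23} handles a fixed number of connectivity constraints, whereas here the number of components is unbounded and is part of the objective.

\paragraph{\bf Our results.}
All our algorithms allow nonnegative vertex weights, in which case $|S|$ is replaced by the weight of $S$.

\begin{theorem}\label{thm:intro}
The toughness and the scattering number of a chordal graph can be computed in polynomial time.
More generally, for an $n$-vertex graph $G$, they can be computed
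\begin{enumerate}[(a)]
\item in time $n^{O(k+1)}$, if a chordal layout of $G$ of mim-width $k$ is given,
\item in time $2^{O(r^2)}\cdot n^{O(1)}$, where $r$ is either the rank-width of $G$ or the least number of vertices whose deletion makes $G$ chordal.
\end{enumerate}
\end{theorem}

Ordinary branch-decompositions are chordal layouts. So the decompositions constructed in~\cite{BV13,FGR20} give the following.

\begin{corollary}
The toughness and the scattering number can be computed in polynomial time on \textsc{Convex} graphs, on \textsc{Dilworth-$k$} graphs for fixed $k$, and on \textsc{$H$-Graphs} for fixed $H$ when an $H$-representation is given.
\end{corollary}

We also show that the natural strengthenings of Theorem~\ref{thm:intro} are unlikely.
Computing the toughness is \textsf{NP}-hard on weakly chordal graphs of sim-width~1 (Theorem~\ref{thm:hard}).
Thus ``chordal'' cannot be relaxed to ``weakly chordal'', and mim-width cannot be relaxed to sim-width, unless $\mathsf{P}=\mathsf{NP}$.
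The problem is also \textsf{W}[1]-hard parameterized by the mim-width of a given decomposition (Theorem~\ref{thm:w1}).

\paragraph{\bf Our approach.}
We build on the vertex contractions that Bergougnoux, Papadopoulos and Telle~\cite{BPT22} introduced for \textsc{Subset Feedback Vertex Set}.
Consider a solution whose parts on the two sides of a cut are $X$ and $Y$.
They contract connected pieces of $X$, together with suitable and possibly disconnected blocks of $Y$, so that the dense solution becomes a forest.
A few blocks then cover the edges across the cut, and representatives of these blocks form an index of the dynamic programming table.

We use this idea to count components.
We contract each component of $G[X]$, and we group the vertices of $Y$ according to the component of $G[X\cup Y]$ that contains them.
The contracted graph is a forest of stars, the blocks of $Y$ form a vertex cover of it, and it has as many components as $G[X\cup Y]$.
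All that a vertex on the side of $X$ needs to know is whether it sees no block of $Y$, exactly one block (and which), or several blocks.
We call this information a \emph{marking}.
On a cut of mim-width $k$, every marking is produced by $4k$ vertices.
Keeping a few best partial solutions for each marking gives a representative set.

It remains to find a best partial solution for a marking inside a chordal leaf, and this is where the open problem lies.
We process an elimination forest bottom-up and look at a star again.
Its center is the component containing the root of the current subtree, and its leaves are smaller subtrees that have been cut off.
Choosing the leaves means choosing pairwise disjoint subtrees, where the cost of cutting them off is shared.
We remove the disjointness constraint by writing the optimum of each subtree as a sum of nonnegative \emph{gains}, one for each of its vertices.
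What is left is a single minimum cut problem.

Cuts and submodular functions have been used on chordal graphs before.
Besides Woeginger's algorithm, the closest works we know are the algorithm of Galby et al.~\cite{GMSST24} for \textsc{Multiway Cut} and that of Cao and Li~\cite{CL26} for \textsc{Cluster Vertex Deletion}. Both call such a subroutine inside a dynamic program over a tree model.
Our proofs do not depend on these results.

\section{Preliminaries}

Running times count arithmetic operations. All numbers that occur have encoding length polynomial in that of the input.
For a weight function $\w$ and a set $X$, we write $\w(X)=\sum_{v\in X}\w(v)$.

\paragraph{\bf Graphs}
Graphs are finite and simple, and $n$ denotes the number of vertices.
For $X\subseteq V(G)$, we let $\comp{X}=V(G)\setminus X$.
The set $N(X)$ consists of the vertices of $\comp X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$.
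We write $\cc(X)$ for the set of vertex sets of the components of $G[X]$, and we call its members the components of $X$.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

It is convenient to describe a cutset by the vertices that it leaves.

\begin{center}
\fbox{\begin{minipage}{0.95\linewidth}
\textsc{Weighted Scattering}\\[4pt]
\textbf{Input:} A non-complete graph $G$, a function $\w:V(G)\to\bQ_{\geq0}$ and $t\in\bQ_{\geq0}$.\\
\textbf{Output:} A set $Z\subseteq V(G)$ with $|\cc(Z)|\geq2$ that maximizes $\w(Z)+t\cdot|\cc(Z)|$.
\end{minipage}}
\end{center}

We put $\val(Z)=\w(Z)+t\cdot|\cc(Z)|$ if $|\cc(Z)|\geq 2$, and $\val(Z)=-\infty$ otherwise.
The complement of an optimal set $Z$ is a cutset $S$ maximizing $t\cdot c(G-S)-\w(S)$.
So $t=1$ gives the scattering number.
The toughness is obtained with Dinkelbach's method~\cite{Dinkelbach67}.

\begin{lemma}\label{lem:ratio}
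A cutset $S$ minimizing $\w(S)/c(G-S)$ can be found by solving at most $n$ instances of \textsc{Weighted Scattering} with the same $G$ and $\w$.
\end{lemma}
\begin{proof}
Let $S_0$ be the complement of a pair of non-adjacent vertices.
Given a cutset $S_i$, put $c_i=c(G-S_i)$, $w_i=\w(S_i)$ and $t_i=w_i/c_i$. Compute a cutset $S_{i+1}$ maximizing $t_i\cdot c(G-S)-\w(S)$.
The maximum is at least $0$, as $S_i$ shows.
If it is $0$, then no cutset has ratio below $t_i$, and we output $S_i$.
Otherwise $t_{i+1}<t_i$, and we continue.

Suppose that the maximum is positive both for $t_i$ and for $t_{i+1}$. Then
\[
t_ic_{i+1}-w_{i+1}\geq t_ic_{i+2}-w_{i+2}
\quad\text{and}\quad
t_{i+1}c_{i+2}-w_{i+2}>0=t_{i+1}c_{i+1}-w_{i+1}.
\]
Adding these inequalities gives $(t_i-t_{i+1})(c_{i+1}-c_{i+2})>0$, so $c_{i+2}<c_{i+1}$.
Every $c_i$ lies between $2$ and $n$, so the maximum is positive at most $n-1$ times.
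\end{proof}

\paragraph{\bf Chordal Graphs}
A graph is \emph{chordal} if it has no induced cycle of length at least four.
The vertices of a chordal graph $H$ can be ordered in linear time so that, for every vertex $v$, the set $K_v$ of neighbors of $v$ that come after $v$ is a clique~\cite{RTL76}.
The \emph{elimination forest} of this order is the rooted forest on $V(H)$ in which the parent of $v$ is the first vertex of $K_v$; if $K_v=\emptyset$, then $v$ is a root.
We denote by $D_v$ the set of descendants of $v$, including $v$.
The following properties are standard.

\begin{fact}\label{fact:forest}
For all vertices $u,v$ of $H$:
\begin{enumerate}[(1)]
\item every vertex of $K_v$ is a proper ancestor of $v$,
\item if $u\notin D_v$ and $v\notin D_u$, then $D_u$ and $D_v$ are anticomplete,
\item $N(D_v)=K_v$.
\end{enumerate}
\end{fact}
\begin{proof}
If a vertex $z$ has parent $z'$, then $K_z\setminus\{z'\}\subseteq K_{z'}$, because $K_z$ is a clique whose first vertex is $z'$.
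This gives (1) by induction on the depth.
Hence every edge joins a vertex to one of its ancestors, which gives (2).
By (1), we have $K_v\subseteq N(D_v)$.
Conversely, let $y\notin D_v$ be adjacent to $z\in D_v$. Then $y$ is an ancestor of $z$, so $y\in K_z$.
Applying the inclusion above along the path from $z$ up to $v$, which avoids $y$, we get $y\in K_v$.
\end{proof}

\paragraph{\bf Chordal Layouts}
A \emph{chordal layout} of $G$ consists of a rooted tree $T$ in which every internal node has two children, and a partition of $V(G)$ into non-empty sets $V_x$, one for each leaf $x$, such that each $G[V_x]$ is chordal.
The tree may be a single node.
For an internal node $x$ with children $a$ and $b$, we let $V_x=V_a\cup V_b$.
If all the sets at the leaves are singletons, we speak of a \emph{layout}; this is a rooted branch-decomposition.

\paragraph{\bf Mim-width and Rank-width}
For $A\subseteq V(G)$, consider the bipartite graph formed by the edges between $A$ and $\comp A$.
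We denote by $\mim(A)$ the largest number of edges in an induced matching of this graph, and by $\rw(A)$ the rank of its biadjacency matrix over $GF(2)$.
The \emph{mim-width} of a chordal layout is the maximum of $\mim(V_x)$ over its nodes $x$, and its \emph{rank-width} is defined likewise.
The rank-width of $G$ is the least rank-width of a layout of $G$.

For a node $x$, we fix a set $\Rep_x\subseteq\comp{V_x}$ that contains exactly one vertex for each of the neighborhoods $N(y)\cap V_x$ with $y\in\comp{V_x}$.
These vertices represent the singletons under the $1$-neighbor equivalence of Bui-Xuan, Telle and Vatshelle~\cite{BTV13}.
An induced matching yields an identity submatrix, and a binary matrix of rank $r$ has at most $2^r$ distinct columns. Therefore
\begin{equation}\label{eq:rank}
\mim(V_x)\leq\rw(V_x)\qquad\text{and}\qquad|\Rep_x|\leq 2^{\rw(V_x)}.
\end{equation}

\paragraph{\bf Vertex Contractions}
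Let $\cP$ be a partition of a set $Z\subseteq V(G)$ into non-empty \emph{blocks}.
As in~\cite{BPT22}, the \emph{contracted graph} $G[Z]_{\downarrow\cP}$ has the blocks as vertices, and two blocks are adjacent if some edge of $G$ joins them.
Blocks need not be connected.
We call $\cP$ a \emph{separated partition} if its blocks are pairwise anticomplete.

\paragraph{\bf Selection Problems}
The next lemma is due to Rhys~\cite{Rhys70} and Balinski~\cite{Balinski70}.

\begin{lemma}\label{lem:selection}
Let $E$ and $A$ be finite sets with weights $g:E\to\bQ_{\geq0}$ and $\w:A\to\bQ_{\geq0}$, and let $B_z\subseteq A$ for each $z\in E$.
A set $Z\subseteq E$ maximizing $g(Z)+\w(A\setminus\bigcup_{z\in Z}B_z)$ can be found by one minimum cut computation in a network with $|E|+|A|+2$ nodes.
\end{lemma}
\begin{proof}
Take a source, a sink, and disjoint copies of $E$ and $A$.
Add an arc of capacity $g(z)$ from the source to each $z\in E$, an arc of infinite capacity from $z$ to each element of $B_z$, and an arc of capacity $\w(y)$ from each $y\in A$ to the sink.
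A cut whose source side contains exactly $Z\subseteq E$ and $Y\subseteq A$ is finite if and only if $\bigcup_{z\in Z}B_z\subseteq Y$.
Its capacity is then $g(E)+\w(A)-\big(g(Z)+\w(A\setminus Y)\big)$.
For a fixed $Z$, this is smallest when $Y=\bigcup_{z\in Z}B_z$.
\end{proof}

\section{A Meta-Algorithm for Weighted Scattering}

Throughout this section, we fix an instance $(G,\w,t)$, a chordal layout of $G$ with tree $T$, and an integer $k\leq n$ that is at least the mim-width of this layout.
We also fix a node $x$ of $T$.
We begin with the information that a partial solution needs about the other side of the cut.

\begin{definition}[Markings]\label{def:marking}
A \emph{marking} of a set $A\subseteq V(G)$ is a function $\pi:A\to\{0,1,2,\dots\}\cup\{\bot\}$.
A set $X\subseteq A$ \emph{respects} $\pi$ if no vertex of $X$ has mark $\bot$ and no component of $X$ contains two different positive marks.
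A component of $X$ is \emph{free} if all its vertices have mark $0$.
We denote the number of free components by $\free_\pi(X)$, and we let
\[ \score_\pi(X)=\w(X)+t\cdot\free_\pi(X). \]
\end{definition}

None of these notions changes when the positive marks are renamed injectively.
A sequence $\cP=(P_1,\dots,P_q)$ of subsets of $\comp{V_x}$ defines a marking $\pi_\cP$ of $V_x$:
\[
\pi_\cP(v)=
\begin{cases}
0 & \text{if $v$ has no neighbor in $P_1\cup\dots\cup P_q$,}\\
h & \text{if $h$ is the only integer such that $v$ has a neighbor in $P_h$,}\\
\bot & \text{otherwise.}
\end{cases}
\]
We apply this to partitions by numbering their blocks arbitrarily.
The following lemma turns the number of components into a property of a contracted forest.

\begin{lemma}\label{lem:stars}
Let $Y\subseteq\comp{V_x}$.
\begin{enumerate}[(1)]
\item If $\cP$ is a separated partition of $Y$ and $W\subseteq V_x$ respects $\pi_\cP$, then $|\cc(W\cup Y)|\geq|\cP|+\free_{\pi_\cP}(W)$.
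\item For every $X\subseteq V_x$, there is a separated partition $\cP$ of $Y$ such that $X$ respects $\pi_\cP$ and $|\cc(X\cup Y)|=|\cP|+\free_{\pi_\cP}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every edge of $F=G[W\cup Y]_{\downarrow\cc(W)\cup\cP}$ joins a block of $\cc(W)$ to a block of $\cP$.
Since $W$ respects $\pi_\cP$, each block of $\cc(W)$ has degree at most one in $F$. It has degree zero exactly when it is free.
So $F$ consists of one star centered at each block of $\cP$, and one isolated vertex for each free component.
Distinct components of $F$ correspond to non-empty anticomplete subsets of $W\cup Y$, which proves the bound.

(2) Let $\cP$ consist of the non-empty sets $C\cap Y$ with $C\in\cc(X\cup Y)$. This partition is separated.
A component of $X$ lies in a single $C\in\cc(X\cup Y)$, so it can have neighbors in no block other than $C\cap Y$. Hence $X$ respects $\pi_\cP$.
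Exactly $|\cP|$ components of $X\cup Y$ meet $Y$.
The remaining ones are the components of $X$ with no neighbor in $Y$, that is, the free components.
\end{proof}

The partition $\cP$ may have many blocks, and they may be large.
Nevertheless, a few vertices suffice to produce its marking.
For a single block, the argument below reduces to that of Belmonte and Vatshelle~\cite{BV13}.

\begin{lemma}\label{lem:small}
Let $\cP=(P_1,\dots,P_q)$ be a sequence of pairwise disjoint subsets of $\comp{V_x}$.
There are sets $R_h\subseteq P_h$ with $\sum_h|R_h|\leq4\,\mim(V_x)$ such that $\cR=(R_1,\dots,R_q)$ satisfies $\pi_\cR=\pi_\cP$.
\end{lemma}
\begin{proof}
Choose sets $R_h\subseteq P_h$ with $\pi_\cR=\pi_\cP$ and with $\sum_h|R_h|$ minimum.
Let $y\in R_h$.
Removing $y$ from $R_h$ changes the mark of some vertex $v_y\in V_x$.
Hence $y$ is the only neighbor of $v_y$ in $R_h$.
Moreover, $v_y$ has neighbors in at most one other set $R_{h'}$, since otherwise its mark would be $\bot$ both before and after the removal.

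Let $J$ be a uniformly random subset of $\{1,\dots,q\}$, and let $R_J=\bigcup_{h\in J}R_h$.
Call $y$ \emph{good} if $N(v_y)\cap R_J=\{y\}$.
For $y\in R_h$, this happens when $h\in J$ and the other index $h'$, if it exists, is not in $J$.
So each $y$ is good with probability at least $1/4$, and for some $J$ there are at least $\frac14\sum_h|R_h|$ good vertices.
All of them lie in $R_J$.
Therefore the edges $yv_y$ with $y$ good form an induced matching of the bipartite graph between $V_x$ and $\comp{V_x}$.
\end{proof}

We can now define the indices of our tables.
Apart from the marking, an index contains an integer $j$. Its role is to guarantee that the final solution has at least two components.

\begin{definition}[$\bI_x$]\label{def:indices}
The set $\bI_x$ consists of the pairs $(\cR,j)$, where $j\in\{0,1,2\}$ and $\cR=(R_1,\dots,R_{4k})$ is a sequence of subsets of $\Rep_x$ with $\sum_h|R_h|\leq4k$.
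\end{definition}

Such a sequence is described by a set of at most $4k$ pairs from $\Rep_x\times\{1,\dots,4k\}$. Thus
\begin{equation}\label{eq:count}
|\bI_x|\leq3\,(4k\,|\Rep_x|+1)^{4k},
\end{equation}
and $\bI_x$ can be listed within this bound times a polynomial.

\begin{definition}[Partial solutions]
A set $X\subseteq V_x$ is a \emph{partial solution for} $(\cR,j)\in\bI_x$ if it respects $\pi_\cR$ and $\free_{\pi_\cR}(X)\geq j$.
Its \emph{score} for this index is $\score_{\pi_\cR}(X)$.
\end{definition}

\begin{definition}[Representativity]
Let $\cB\subseteq\cA\subseteq2^{V_x}$.
We say that $\cB$ \emph{represents} $\cA$ if, for all $X\in\cA$ and $Y\subseteq\comp{V_x}$ with $\val(X\cup Y)>-\infty$, there is $W\in\cB$ with $\val(W\cup Y)\geq\val(X\cup Y)$.
\end{definition}

This relation is transitive.
The next lemma shows that one set per index is enough.

\begin{lemma}\label{lem:represent}
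Let $\cB\subseteq\cA\subseteq2^{V_x}$.
Suppose that, for every $i\in\bI_x$ such that $\cA$ contains a partial solution for $i$, the family $\cB$ contains one whose score is maximum among those in $\cA$.
Then $\cB$ represents $\cA$.
\end{lemma}
\begin{proof}
Let $X\in\cA$ and $Y\subseteq\comp{V_x}$ satisfy $|\cc(X\cup Y)|\geq2$.
Take the partition $\cP$ of $Y$ from Lemma~\ref{lem:stars}(2), and let $\pi=\pi_\cP$ and $j=\max(0,2-|\cP|)$.
Then $X$ respects $\pi$, and $\free_\pi(X)\geq j$.

Apply Lemma~\ref{lem:small} to $\cP$.
At most $4k$ of the resulting sets are non-empty.
Renumber these sets, add empty sets to obtain a sequence of length $4k$, and replace each vertex by the vertex of $\Rep_x$ with the same neighborhood in $V_x$.
We obtain $\cR$ such that $i=(\cR,j)\in\bI_x$ and $\pi_\cR$ equals $\pi$ up to renaming the positive marks.
So $X$ is a partial solution for $i$.

By assumption, some $W\in\cB$ respects $\pi$ and satisfies $\free_\pi(W)\geq j$ and $\score_\pi(W)\geq\score_\pi(X)$.
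Lemma~\ref{lem:stars}(1) gives $|\cc(W\cup Y)|\geq|\cP|+\free_\pi(W)\geq2$. Since $t\geq0$, we conclude that
\begin{align*}
\val(W\cup Y)&\geq\w(Y)+t|\cP|+\score_\pi(W)\\
&\geq\w(Y)+t|\cP|+\score_\pi(X)=\val(X\cup Y).\qedhere
\end{align*}
\end{proof}

At an internal node, the family $\cA$ will be small enough to be inspected.
At a leaf, we have to optimize over all subsets of a chordal graph.
The following lemma is the main step of the paper.

\begin{lemma}\label{lem:chordal}
Let $H$ be an $n$-vertex chordal graph with nonnegative weights $\w$, let $t\geq0$, and let $\pi:V(H)\to\{0,1,\dots,p\}$ be a marking.
Among the subsets of $V(H)$ that respect $\pi$, one of maximum score can be found in time polynomial in $n$ and $p$.
The algorithm computes at most $(p+1)n$ minimum cuts, in networks with at most $2n+2$ nodes.
\end{lemma}
\begin{proof}
We write $\score$ for $\score_\pi$, and we use the following observation throughout.
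A union of pairwise anticomplete sets respects $\pi$ if and only if each of the sets does, and its score is the sum of their scores.

Fix an elimination forest of $H$.
For a vertex $v$, let $\opt(v)$ be the maximum score of a subset of $D_v$ that respects $\pi$.
We compute $\opt(v)$, and a set $X_v\subseteq D_v$ attaining it, from the leaves to the roots.
By Fact~\ref{fact:forest}(2), the union of the sets $X_v$ over the roots $v$ is then the desired set.

Let $\sigma(v)$ be the sum of $\opt(u)$ over the children $u$ of $v$.
By Fact~\ref{fact:forest}(2), $\sigma(v)$ is the maximum score of a subset of $D_v\setminus\{v\}$ that respects $\pi$.
Hence the number
\[ \gain(v)=\opt(v)-\sigma(v) \]
is nonnegative. By induction on $|D_u|$, we have
\begin{equation}\label{eq:telescope}
\opt(u)=\sum_{z\in D_u}\gain(z)\qquad\text{for every vertex }u.
\end{equation}

Now fix $v$.
Call $\ell\in\{0,\dots,p\}$ \emph{admissible} if $\pi(v)\in\{0,\ell\}$. For such an $\ell$, define
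\[
A_\ell=\{y\in D_v\mid\pi(y)\in\{0,\ell\}\},
\qquad
E=\{z\in D_v\mid v\notin N[D_z]\}.
\]
Thus $A_\ell$ is the set of vertices allowed in the component of $v$ when this component has mark $\ell$, and $E$ describes the subtrees that can be cut off while $v$ is kept.
Note that $v\in A_\ell$ and $v\notin E$.
Let $t_0=t$, and let $t_\ell=0$ for $\ell\geq1$.
For $Z\subseteq E$, put
\[
C_\ell(Z)=A_\ell\setminus\bigcup_{z\in Z}N[D_z]
\qquad\text{and}\qquad
\varphi_\ell(Z)=t_\ell+\w(C_\ell(Z))+\sum_{z\in Z}\gain(z).
\]

\begin{claim}\label{claim:recurrence}
The value $\opt(v)$ is the maximum of $\sigma(v)$ and of the numbers $\varphi_\ell(Z)$, where $\ell$ is admissible and $Z\subseteq E$.
\end{claim}
\begin{proof}
We already know that $\opt(v)\geq\sigma(v)$.
Let $\ell$ be admissible, let $Z\subseteq E$, and let $C=C_\ell(Z)$.
Let $U$ be the set of vertices of $Z$ that have no proper ancestor in $Z$, and define
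\begin{equation}\label{eq:witness}
X=C\cup\bigcup_{u\in U}X_u .
\end{equation}
The sets in this union are pairwise anticomplete, by Fact~\ref{fact:forest}(2) and the definition of $C$.
The set $C$ respects $\pi$, since its marks are in $\{0,\ell\}$.
Moreover $v\in C$, so $C$ has a free component if $\ell=0$. Hence $\score(C)\geq t_\ell+\w(C)$.
It follows that $X$ respects $\pi$ and, by~\eqref{eq:telescope},
\[
\score(X)\geq t_\ell+\w(C)+\sum_{u\in U}\ \sum_{z\in D_u}\gain(z)\geq\varphi_\ell(Z).
\]
The last inequality holds because $Z\subseteq\bigcup_{u\in U}D_u$ and the gains are nonnegative.
Thus $\opt(v)\geq\varphi_\ell(Z)$.

For the converse, let $X\subseteq D_v$ respect $\pi$ and have score $\opt(v)$.
If $v\notin X$, then $\opt(v)=\sigma(v)$. So assume that $v\in X$.
Call a vertex $u\in D_v\setminus\{v\}$ \emph{detached} if $K_u\cap X=\emptyset$.
Let $U$ be the set of detached vertices with no detached proper ancestor, and put
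\[ Z=\bigcup_{u\in U}D_u\qquad\text{and}\qquad C=X\setminus Z. \]
The set $Z$ is closed under taking descendants and contains every detached vertex. Also $v\in C$.

We first show that $C$ is connected.
A vertex $y\in C\setminus\{v\}$ is not detached, so it has a neighbor $y'\in K_y\cap X$.
By Fact~\ref{fact:forest}(1), $y'$ is a proper ancestor of $y$.
As $y\notin Z$, we get $y'\notin Z$, and so $y'\in C$.
Repeating this step gives a path in $C$ from $y$ to $v$.

Next, for $u\in U$, Fact~\ref{fact:forest}(3) gives $N[D_u]=D_u\cup K_u$.
The set $C$ avoids $D_u$ by definition, and it avoids $K_u$ because $u$ is detached.
Since $N[D_z]\subseteq N[D_u]$ for every $z\in D_u$, we obtain
\begin{equation}\label{eq:avoid}
C\cap N[D_z]=\emptyset\qquad\text{for every }z\in Z.
\end{equation}
In particular, $Z\subseteq E$, and the sets $C$ and $X\cap D_u$ for $u\in U$ are pairwise anticomplete.
So $C$ is a component of $X$.
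Let $\ell$ be the unique positive mark in $C$ if there is one, and let $\ell=0$ otherwise.
Then $\ell$ is admissible, $\score(C)=t_\ell+\w(C)$, and $C\subseteq C_\ell(Z)$ by~\eqref{eq:avoid}.
Using~\eqref{eq:telescope} and $\w\geq0$, we conclude that
\begin{align*}
\opt(v)&=\score(C)+\sum_{u\in U}\score(X\cap D_u)\\
&\leq t_\ell+\w(C_\ell(Z))+\sum_{u\in U}\opt(u)=\varphi_\ell(Z).\qedhere
\end{align*}
\end{proof}

When $v$ is processed, the gains of all vertices of $E$ are known, since these are proper descendants of $v$.
For each admissible $\ell$, we maximize $\varphi_\ell$ by Lemma~\ref{lem:selection}, with $g=\gain$, $A=A_\ell$ and $B_z=N[D_z]\cap A_\ell$.
By Claim~\ref{claim:recurrence}, this yields $\opt(v)$.
If $\opt(v)=\sigma(v)$, we let $X_v$ be the union of the sets $X_u$ over the children $u$ of $v$.
Otherwise, we let $X_v$ be the set~\eqref{eq:witness} for a best pair $(\ell,Z)$.
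Each vertex requires at most $p+1$ minimum cuts.
\end{proof}

To handle the integer $j$ of an index, we guess one vertex in each of $j$ free components.

\begin{lemma}\label{lem:leaf}
Let $x$ be a leaf of $T$, and let $i\in\bI_x$.
In polynomial time, we can find a partial solution for $i$ of maximum score, or decide that there is none.
The algorithm computes $O((k+1)n^3)$ minimum cuts.
\end{lemma}
\begin{proof}
Let $i=(\cR,j)$ and $\pi=\pi_\cR$.
Let $H$ be the chordal graph obtained from $G[V_x]$ by deleting the vertices with mark $\bot$, and let $L=\w(V(G))+tn+1$.
Consider a set $Q$ of $j$ vertices with mark $0$.
Give the vertices of $Q$ distinct new positive marks, and add $L$ to their weights.
Denote the new marking by $\pi_Q$ and the resulting score by $\score_Q$.
By Lemma~\ref{lem:chordal}, with $p\leq4k+2$, we compute a set $X_Q$ that respects $\pi_Q$ and maximizes $\score_Q$.

Suppose that a set $X\supseteq Q$ respects $\pi_Q$.
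Then $X$ respects $\pi$, and the vertices of $Q$ lie in $j$ distinct components of $X$ that are free for $\pi$.
Every other component is free for $\pi$ if and only if it is free for $\pi_Q$.
Hence $X$ is a partial solution for $i$, and
\begin{equation}\label{eq:shift}
\score_Q(X)=\score_\pi(X)+j(L-t).
\end{equation}
Among the sets $X_Q$ with $Q\subseteq X_Q$, we output one that maximizes $\score_\pi$. If there is no such set, we report that $i$ has no partial solution.

To see that this is correct, let $X$ be any partial solution for $i$.
Form $Q$ by taking one vertex from each of $j$ free components of $X$.
Then $X$ respects $\pi_Q$, and $\score_Q(X)\geq jL$.
A set that misses a vertex of $Q$ has $\score_Q$ at most $\w(V(G))+tn+(j-1)L<jL$.
So $Q\subseteq X_Q$, and~\eqref{eq:shift} gives $\score_\pi(X_Q)\geq\score_\pi(X)$.
There are at most $n^2$ choices for $Q$, which gives the running time.
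\end{proof}

We now assemble the algorithm, following the merge-and-reduce scheme of~\cite{BPT22}.
For families of sets $\cA$ and $\cB$, let $\cA\otimes\cB=\{X\cup W\mid X\in\cA,\ W\in\cB\}$.

\begin{theorem}\label{thm:main}
Given a chordal layout of $G$ and an upper bound $k\leq n$ on its mim-width, \textsc{Weighted Scattering} can be solved in time $(4kd+1)^{12k}\cdot n^{O(1)}$, where $d$ is the maximum of $|\Rep_x|$ over the nodes $x$ of the layout.
\end{theorem}
\begin{proof}
For each node $x$, we compute a family $\cA_x$ of size at most $|\bI_x|$ that represents $2^{V_x}$.

If $x$ is a leaf, we apply Lemma~\ref{lem:leaf} to every index and let $\cA_x$ consist of the sets found.
By Lemma~\ref{lem:represent}, $\cA_x$ represents $2^{V_x}$.

Let $x$ be an internal node with children $a$ and $b$.
We first check that $\cA_a\otimes\cA_b$ represents $2^{V_x}$.
Let $X\subseteq V_x$ and $Y\subseteq\comp{V_x}$ satisfy $\val(X\cup Y)>-\infty$.
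Since $\cA_a$ represents $2^{V_a}$, some $W_a\in\cA_a$ satisfies
\[ \val(W_a\cup(X\cap V_b)\cup Y)\geq\val(X\cup Y). \]
Since $\cA_b$ represents $2^{V_b}$, we can then replace $X\cap V_b$ by some $W_b\in\cA_b$ without decreasing the value.
So $W_a\cup W_b$ is as required.
Now, for every $i\in\bI_x$, we scan $\cA_a\otimes\cA_b$ and put into $\cA_x$ a partial solution for $i$ of maximum score, if there is one.
By Lemma~\ref{lem:represent} and transitivity, $\cA_x$ represents $2^{V_x}$.

At the root $x$, we have $V_x=V(G)$. Taking $Y=\emptyset$, we see that $\cA_x$ contains a set that maximizes $\val$, and we output it.

A leaf $x$ takes time $|\bI_x|\cdot n^{O(1)}$, and an internal node takes time $|\bI_a|\,|\bI_b|\,|\bI_x|\cdot n^{O(1)}$.
The tree has fewer than $2n$ nodes, so the bound follows from~\eqref{eq:count}.
\end{proof}

\subsection{Algorithmic consequences}

We start with chordal graphs.

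\begin{theorem}\label{thm:chordal}
The toughness and the scattering number of a chordal graph with nonnegative vertex weights can be computed in polynomial time, together with optimal cutsets.
It suffices to compute $O(n^4)$ minimum cuts in networks with $O(n)$ nodes.
\end{theorem}
\begin{proof}
Use the chordal layout with a single node $x$, and $k=0$. Then $|\bI_x|=3$.
By Lemma~\ref{lem:leaf}, the algorithm of Theorem~\ref{thm:main} solves \textsc{Weighted Scattering} with $O(n^3)$ minimum cuts.
We run it once for the scattering number and, by Lemma~\ref{lem:ratio}, at most $n$ times for the toughness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The first statement is Theorem~\ref{thm:chordal}.
For the others, by Lemma~\ref{lem:ratio}, it is enough to solve \textsc{Weighted Scattering}.

(a) The mim-width $k$ of the given chordal layout can be computed in time $n^{O(k+1)}$, by testing sets of edges of increasing size in each cut.
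Since $k,d\leq n$, Theorem~\ref{thm:main} gives the result.

(b) Suppose that we have a chordal layout of rank-width $r'$.
By~\eqref{eq:rank}, we can take $k=r'$ in Theorem~\ref{thm:main}, and $d\leq2^{r'}$. So the running time is $2^{O(r'^2)}\cdot n^{O(1)}$.
If $G$ has rank-width $r$, then a layout of rank-width at most $3r+1$ can be found in time $2^{O(r)}\cdot n^{O(1)}$~\cite{OS06}.
If $r\geq 1$ is the least size of a set $M$ such that $G-M$ is chordal, then $M$ can be found in time $2^{O(r\log r)}\cdot n^{O(1)}$~\cite{CM16}.
In this case, take a root whose two children are a leaf holding $\comp M$ and an arbitrary layout of $G[M]$.
Every cut of this chordal layout has one side contained in $M$, so its rank-width is at most $r$.
\end{proof}

We end with the two lower bounds; both hold without weights.
A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.
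The \emph{sim-width}~\cite{KKST17} of a layout is defined like its mim-width, except that the matching must be induced in $G$ itself.
Both reductions add many universal vertices, so that a cutset of small ratio must first of all maximize the number of components.

\begin{theorem}\label{thm:hard}
Given a weakly chordal graph $G$, a layout of $G$ of sim-width $1$ and a rational number $\theta$, it is \textsf{NP}-complete to decide whether $\tau(G)\leq\theta$.
\end{theorem}
\begin{proof}
A cutset is a certificate, so the problem is in \textsf{NP}.
We reduce from \textsc{Vertex Cover}. Let $F$ be a graph with $m\geq1$ edges, and let $0\leq s<|V(F)|$.
Take a clique $K$ consisting of a set $Q$ of size $M=m(m+1)(s+1)$ and a set $Q_a$ of size $m+1$ for each $a\in V(F)$.
For each edge $e=ab$ of $F$, add two adjacent vertices $e_a$ and $e_b$. Join $e_a$ to $Q\cup Q_a$ and $e_b$ to $Q\cup Q_b$.
Call this graph $G$, and let
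\[ \theta=\frac{M+(m+1)s+m}{m+1}<(m+1)(s+1)=\frac Mm . \]

Suppose that $F$ has a vertex cover $C$ of size at most $s$.
Delete $Q$ and the sets $Q_a$ with $a\in C$.
For each edge $e$, write $e=ab$ with $a\in C$, and delete $e_b$.
We have deleted at most $M+(m+1)s+m$ vertices, and what remains is $m$ isolated vertices and a non-empty part of $K$.
So $\tau(G)\leq\theta$.

Conversely, let $S$ be a cutset with $|S|/c(G-S)\leq\theta$.
The vertices of $Q$ are universal, so $Q\subseteq S$. As $\theta<M/m$, we get $c(G-S)\geq m+1$.
Now $V(G)$ is partitioned into $m+1$ cliques, namely $K$ and the pairs $\{e_a,e_b\}$.
Hence $c(G-S)=m+1$, each of these cliques has a vertex outside $S$, and no edge of $G-S$ joins two of them.
So each edge $e$ has an end $a$ with $e_a\notin S$, and for this end $Q_a\subseteq S$.
Thus $C=\{a\mid Q_a\subseteq S\}$ is a vertex cover of $F$.
From $M+(m+1)|C|\leq|S|\leq M+(m+1)s+m$, we get $|C|\leq s$.

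Next we show that $G$ is weakly chordal.
A cycle of length at least five, or its complement, has no universal vertex and no two vertices with the same closed neighborhood.
So we may delete $Q$ and keep only one vertex $a$ of each $Q_a$.
Then every $e_a$ has degree two, and the only induced cycle through it is the $4$-cycle $a\,e_a\,e_b\,b$.
Hence there is no induced cycle of length at least five. This also excludes the complement of a $5$-cycle, which is a $5$-cycle.
The complement of a longer cycle has minimum degree at least three, so it would lie inside the clique $K$, which is impossible.

Finally, take any layout in which $e_a$ and $e_b$ are siblings for each edge $e=ab$.
For a leaf, all edges of the cut share a vertex.
For an internal node, no edge $e_ae_b$ crosses the cut, so every crossing edge has an end in $K$.
As $K$ is a clique, no two crossing edges form an induced matching of $G$.
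\end{proof}

\begin{theorem}\label{thm:w1}
Deciding whether $\tau(G)\leq\theta$ is \textsf{W}[1]-hard parameterized by the mim-width of a given layout of $G$.
\end{theorem}
\begin{proof}
\textsc{Independent Set} is \textsf{W}[1]-hard parameterized by the mim-width of a given layout~\cite{FGR20}.
Let $F$ be a non-complete $n$-vertex graph with a layout of mim-width $k$, and let $s\geq2$.
Obtain $G$ from $F$ by adding $sn$ universal vertices.
Joining the given layout and any layout of the new vertices under a new root gives a layout of $G$ of mim-width at most $\max(k,1)$.
Let $\theta=(s+1)n/s$.
If $F$ has an independent set of size $s$, then its complement in $G$ is a cutset of ratio at most $\theta$.
Otherwise, every cutset of $G$ contains the $sn$ new vertices and leaves at most $s-1$ components, so $\tau(G)\geq sn/(s-1)>\theta$.
\end{proof}

\section{Conclusion}

We have shown that vertex contractions, which were devised to control cycles in dense solutions, can also be used to count components.
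Together with a minimum cut routine for the leaves, they give a single algorithm for the toughness of chordal graphs and of graphs of bounded mim-width.

Chordality is used only in Lemma~\ref{lem:chordal}.
Therefore Theorem~\ref{thm:main} remains true if the leaves are taken from any other hereditary class on which a set of maximum score respecting a given marking can be found in polynomial time.
It would be interesting to find more such classes.
Two natural candidates are circle graphs and $P_5$-free graphs. The latter contain the $2K_2$-free graphs, whose toughness can be computed in polynomial time~\cite{BPP14}.

We have not tried to optimize the number of minimum cuts in Theorem~\ref{thm:chordal}.
The networks built for a vertex and for its parent are closely related, so it may be possible to reuse flows along the elimination forest.
Finally, our methods do not apply to planar graphs, for which the complexity of toughness is also raised in~\cite{BBS06,Broersma15}.

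\end{document}
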